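# A necessary and sufficient condition for the Atiyah–Segal completion theorem for proper groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Atiyah–Segal completion theorem holds over a proper Lie groupoid with compact orbit space, or over a finite proper complex of a Lie group. It holds if and only if the rational cohomology of every isotropy group is finite over the rational cohomology of the classifying space. No finite-dimensional vector bundles are assumed to exist. In particular, the theorem holds for every such Lie groupoid with generically finite isotropy, a class that we show contains groupoids which are not global quotients.

## 1. Introduction

Let $X$ be a proper Lie groupoid with compact orbit space, or the action groupoid of a Lie group $S$ on a finite proper $S$-CW complex. More generally, $X$ may be any groupoid of *finite type* (§2).

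Write $G_x$ for the isotropy groups, $BX$ for the classifying space, and $K^*(X)$ for K-theory defined by Fredholm families. Let $I_X\subset K^0(X)$ be the ideal of classes of rank zero at every point. Call a map of groupoids *faithful* if it is injective on isotropy groups. For example, every $X$-space gives a faithful map from its action groupoid to $X$.

We say that **the completion theorem holds over $X$** if, for every faithful map $Y\to X$ with $Y$ of finite type, the natural map

$$\{K^*(Y)/I_X^nK^*(Y)\}_n\longrightarrow\{K^*(F)\}_F \tag{1}$$

is an isomorphism of pro-rings. Here $F$ runs over the finite subcomplexes of a CW model of $BY$. It follows that $K^*(BY)$ is the $I_X$-adic completion of $K^*(Y)$.

### Previous results

The theorem is known in the following cases.

- Actions of compact Lie groups, by Atiyah and Segal [AS].
- Proper actions of discrete groups, by Lück and Oliver [LO].
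- Finite Lie groupoids that are *Bredon-compatible*, by Cantarero [C1]. This means that every equivariant vector bundle on a cell is a summand of the pullback of a global one.
- Compact orbispaces with finite isotropy. Pardon [Pa] proved that these are global quotients by compact Lie groups, so [AS] applies.

Arano and Kubota [AK, §5] give a KK-theoretic version for proper groupoids, also under an assumption on equivariant vector bundles. Twisted versions appear in [La, C2, BV]. The recent papers [KP, To] go in a different direction, replacing K-theory by tempered cohomology.

The results above for groupoids and non-compact groups all rest on having enough finite-dimensional vector bundles. This can fail when the isotropy has positive dimension, and it is not a necessary condition.

### New results

**Theorem 1.** For a groupoid $X$ of finite type, the following are equivalent.

- **(a)** The completion theorem holds over $X$.
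- **(a′)** For every $x$, the map from the $I_X$-adic completion of $R(G_x)$ to $K^0(BG_x)$ is an isomorphism.
- **(b)** For every $x$, $H^*(BG_x;\mathbb Q)$ is a finitely generated $H^*(BX;\mathbb Q)$-module.
- **(c)** For every $x$, $R(G_x)$ is a finitely generated $K^0(X)$-module.
- **(d)** For every $x$ and every circle $T\subset G_x$, some class in $K^0(X)$ has non-constant character on $T$.

If these hold, then $K^0(X)$ is a finitely generated ring. Moreover, for every $Y$ as above and every twisting $\tau$ of $Y$, the $K^0(X)$-module $K^{\tau+*}(Y)$ is finitely generated, and its $I_X$-adic completion is $K^{\tau+*}(BY)$.

**Corollary 2.** The completion theorem holds over:

1. every proper Lie groupoid with compact orbit space in which the points with finite isotropy are dense;
2. every finite proper $S$-CW complex, for any Lie group $S$, provided no isotropy group contains a circle central in the identity component $S^0$.

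Part 2 applies to all finite proper complexes when $S^0$ is trivial or semisimple. Part 1 includes a groupoid with isotropy $SU(2)$ at one point on which every vector bundle has trivial isotropy representations (Example 11). Cantarero's theorem is a special case of (d)⇒(a), as explained in §7.

The main implication is (b)⇒(c). Rational cohomology classes give K-theory classes only formally, near the augmentation ideal. We algebraize these formal classes (Theorem 8), and then use Adams operations to pass from a neighbourhood of the augmentation ideal to the whole spectrum (Proposition 9).

Pardon [Pa, §1] suggested that the existence of enough vector bundles should be a cohomological question. The equivalence (b)⇔(c) is an analogue for Fredholm classes. We do not settle his question for vector bundles.

## 2. Conventions and standard facts

Groupoids are local quotient groupoids in the sense of [FHT, Appendix A], with paracompact Hausdorff orbit space, taken up to local equivalence. K-theory and twistings are those of [FHT]. A module is *finite* if it is finitely generated. We use the following standard facts.

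**(K1)** $K^*$ is a multiplicative, homotopy invariant, 2-periodic theory with Mayer–Vietoris sequences for invariant open covers. For a compact Lie group $G$ we have $K^*(G\ltimes M)=K_G^*(M)$. The map $K^*(X)\to K^*(BX)$ respects these structures.

**(K2)** $K^0$ has a natural conjugation, natural operations $\lambda^k$, and natural ring endomorphisms $\psi^k$. On $R(G)$ these are the usual ones.

The operations come from Atiyah's construction [At]. Graded tensor powers of Fredholm families give multiplicative maps $P_k:K^0(X)\to K^0(X)\otimes R(\Sigma_k)$. The coefficient of the sign representation is $\lambda^k$, and evaluation on a $k$-cycle is $\psi^k$. The latter is additive because the mixed terms of $P_k(a+b)$ are induced from subgroups containing no $k$-cycle.

**(K3)** Let $G$ be a compact Lie group. By [Se], $R(G)$ is a finitely generated ring, and it embeds in a finite product of rings $R(H)$ with $H\subset G$ closed abelian. For every closed subgroup $H$, the ring $R(H)$ is finite over $R(G)$, and $\sqrt{I(G)R(H)}=I(H)$. Likewise $H^*(BG;\mathbb Q)$ is finitely generated, and $H^*(BH;\mathbb Q)$ is finite over it.

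**(K4)** Let $G$ be a compact Lie group, $M$ a finite $G$-CW complex and $Y=G\ltimes M$. Then (1) is an isomorphism with $I(G)$ in place of $I_X$ [AS]. Also $K_G^{\tau+*}(M)$ is finite over $R(G)$, with $I(G)$-adic completion $K^{\tau+*}(BY)$ [La].

### Finite type

The groupoids of **finite type** form the smallest class satisfying the following rules.

- **(F1)** It contains $G\ltimes M$, for $G$ compact Lie and $M$ a finite $G$-CW complex.
- **(F2)** It is invariant under homotopy equivalences whose maps and homotopies are faithful.
- **(F3)** It contains $X=U\cup V$ if $U,V$ are invariant open subgroupoids and $U$, $V$, $U\cap V$ belong to it.

"Induction on $X$" means induction over these rules. Attaching one cell at a time shows that finite proper $S$-CW complexes have finite type. So do the finite $\mathcal G$-CW complexes of [C1], for $\mathcal G$ proper.

A proper Lie groupoid with compact orbit space also has finite type. By linearization [CS], there are smooth invariant functions $f_1,\dots,f_m\ge0$, each compactly supported in a chart $G_i\ltimes N_i$, such that the sets $\{f_i>1\}$ cover. By Sard's theorem, choose $\epsilon_i\in(0,1)$ so that $(\epsilon_j)_{j\in J}$ is a regular value of $(f_j)_{j\in J}$ for every $J$. Every intersection of the sets $\{f_i>\epsilon_i\}$ is then, in a chart, the interior of a compact $G_i$-manifold with corners. It has finite equivariant homotopy type [Il]. Now apply (F3) and induct on $m$.

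**Lemma 3.** A groupoid $X$ of finite type has finitely many points $x_i$ such that:

1. each map $(G_x\ltimes *)\to X$ factors up to homotopy through some $G_{x_i}\ltimes *$, by an injection $G_x\to G_{x_i}$;
2. the kernel of $K^0(X)\to\prod_iR(G_{x_i})$ consists of nilpotent elements.

*Proof.* In case (F1), take one point in each 0-cell and use the skeletal filtration. In case (F2), transport the points along the equivalence. In case (F3), take the points for $U$ and for $V$, and note that a class vanishing on both $U$ and $V$ has square zero. ∎

**Lemma 4.** Let $Y$ have finite type, and let $P\to K^0(Y)$ be a ring map with $P$ Noetherian. If every $R(G_y)$ is finite over $P$, then so is $K^*(Y)$. The same holds for $H^*(B-;\mathbb Q)$, with $P$ evenly graded.

*Proof.* In case (F1), induct over the cells using (K3). Case (F2) follows from (K3) and homotopy invariance. Case (F3) follows from Mayer–Vietoris. ∎

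By (K3), conditions (b) and (c) pass from $X$ to $Y$ along any faithful map $Y\to X$.

## 3. Circles detect finiteness

The following argument adapts Fatou's lemma on rational power series with integral coefficients.

**Proposition 5.** Let $\Lambda\subset R(G)$ be a subring closed under conjugation and all $\lambda^k$. Suppose that on each circle in $G$ some element of $\Lambda$ is non-constant. Then $R(G)$ is finite over $\Lambda$.

*Proof.* By (K3), it suffices to show that $R(H)=\mathbb Z[H^\vee]$ is integral over $\Lambda$ for each closed abelian $H\subset G$.

Suppose it is not. Then integrality fails modulo a minimal prime. So there are a homomorphism $\phi:R(H)\to L$ to a field and a valuation $v$ of $L$ such that $v\ge0$ on $\phi(\Lambda)$ and $v\phi(H^\vee)\neq0$.

We may assume that $v$ is real-valued. Indeed, let $\Delta$ be the convex subgroup of the value group generated by $v\phi(H^\vee)$. Since $H^\vee$ is finitely generated, $\Delta$ has a largest proper convex subgroup $\Delta'$. All $\phi(\chi)$ are units for the valuation $v$ mod $\Delta$, so we may pass to its residue field. The induced valuation modulo $\Delta'$ has values in the archimedean group $\Delta/\Delta'$ and retains both properties.

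We may also assume that $L$ is complete. After replacing $H$ by a closed subgroup, we may assume that $\phi$ is injective on $H^\vee$.

Let $s\in\Lambda$ and write $s|_H=\sum n_\chi\chi$. The power series

$$\phi(\lambda_{-t}s)=\prod_\chi(1-\phi(\chi)t)^{n_\chi}$$

and its inverse have coefficients in the valuation ring. So this rational function has no zeros or poles in the open unit disc. The $\phi(\chi)$ are distinct, hence $v\phi(\chi)\ge0$ whenever $n_\chi\neq0$. Applying this to $\bar s$ gives $v\phi(\chi)=0$.

Thus every character occurring in $\Lambda|_H$ lies in the kernel of the nonzero homomorphism $v\phi:H^\vee\to\mathbb R$. The image of this homomorphism surjects onto $\mathbb Z$. Dualizing gives a circle in $H$ on which all of $\Lambda$ is constant, a contradiction. ∎

## 4. Algebraization of finite quotients

A *pair* $A\rightrightarrows C$ consists of two finite homomorphisms $\rho_0,\rho_1:A\to C$ of commutative rings. Write $E=\{a:\rho_0a=\rho_1a\}$ for its equalizer, and $r_0,r_1$ for the maps on spectra. A subset $\Sigma\subset\operatorname{Spec}A$ is *saturated* if $r_0^{-1}\Sigma=r_1^{-1}\Sigma$.

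Even for finitely generated $\mathbb C$-algebras, $A$ need not be finite over $E$; see [Ko, §2]. We show that finiteness can be tested formally. Lemma 6, and the use of normalization and symmetric functions below, follow ideas in [Ko, §§3–4].

**Lemma 6.** If $E$ is Noetherian and $A$ is finite over $E$, then the saturated subsets are exactly the unions of fibres of $\operatorname{Spec}A\to\operatorname{Spec}E$.

*Proof.* Unions of fibres are saturated. Conversely, let $\Sigma$ be saturated and let $\mathfrak p\in\operatorname{Spec}E$. Tensor the exact sequence $0\to E\to A\to C$ with the flat $E$-algebra $\widehat{E_{\mathfrak p}}$. Then $A$ and $C$ become products of complete local rings, indexed by their primes over $\mathfrak p$. The idempotent supported on $\Sigma$ lies in the equalizer, which is the local ring $\widehat{E_{\mathfrak p}}$. So it is $0$ or $1$. ∎

A *germ* is the semilocalization of a finitely generated $\mathbb C$-algebra at finitely many closed points. Maps of germs are $\mathbb C$-linear, and hats denote completion at the Jacobson radical. A finite algebra over a germ is a germ. A reduced germ has finite normalization and reduced completion.

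**Lemma 7.** If a germ $A$ is integral over a $\mathbb C$-subalgebra $E$, then $A$ is finite over $E$, and $E$ is a germ.

*Proof.* The ring $E$ is semilocal. Choose $b_1,\dots,b_r$ in its radical whose zero set in $\operatorname{Spec}A$ is the set of closed points. Write $A=S^{-1}A_0$, where $A_0\subset A$ is finitely generated and contains the $b_i$. The closed points of $\operatorname{Spec}A$ are isolated in $V(b_1,\dots,b_r)\subset\operatorname{Spec}A_0$. After inverting one element of $S$, they are its only points.

Choose a finitely generated subalgebra $E_0\subset E$ that contains the $b_i$ and over which the generators of $A_0$ are integral. Let $E_1\subset E$ be its localization at $1+(b_1,\dots,b_r)E_0$. Then $E_1[A_0]$ is finite over $E_1$. Each of its maximal ideals contains the $b_i$, and therefore misses $S$. So $E_1[A_0]=A$.

Consequently $E_1$ is a germ, and both $A$ and $E$ are finite over it. ∎

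Call a pair of germs **formally finite** if there are a Noetherian $\mathbb C$-algebra $P$ and a finite map $P\to\widehat A$ whose two composites to $\widehat C$ agree.

**Theorem 8.** If a pair of germs $A\rightrightarrows C$ is formally finite, then $A$ is finite over its equalizer $E$.

*Proof.* By Lemma 7 it suffices to prove integrality. We will repeatedly use the following observation.

**(†)** Let $C'$ be a quotient of $C$, and suppose that $A$ is finite over the equalizer $A'$ of $A\rightrightarrows C'$. Then $P\to\widehat A$ factors through a finite map $P\to\widehat{A'}$. Hence $A'\rightrightarrows C$ is a formally finite pair of germs with equalizer $E$.

To see this, apply Lemma 7 and complete the exact sequence $0\to A'\to A\to C'$ of finite $A'$-modules.

We induct on $d=\dim C$, starting with the trivial case $C=0$.

**Step 1: the normal case.** Suppose that $C$ is a normal domain and that $A$ is a product of normal domains whose minimal primes are $\ker\rho_0$ and $\ker\rho_1$. These two primes may coincide.

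Choose a map $\phi:\widehat C\to L$ to an algebraically closed field whose kernel is a minimal prime. By flatness, $\phi$ is injective on $C$. Form a graph whose vertices are the $\mathbb C$-algebra maps $A\to L$. For each $\mathbb C$-algebra map $\theta:C\to L$, join $\theta\rho_0$ to $\theta\rho_1$. Let $O$ be the connected component containing $\phi\rho_0$ and $\phi\rho_1$.

We claim that every $\sigma\in O$ extends to a map $\widehat A\to L$ that agrees with $\phi$ on $P$. This is true for $\phi\rho_0$. Suppose it is true for $\theta\rho_i$. Since $\widehat C=C\otimes_{A,\rho_i}\widehat A$, the map $\theta$ extends compatibly to $\widehat C$. Composing with $\widehat\rho_{1-i}$ gives the required extension of $\theta\rho_{1-i}$. This proves the claim. Since $\widehat A$ is finite over $P$, **the set $O$ is finite**.

For each edge $\theta$, the ring $\theta(C)$ is integral over both $\theta\rho_0(A)$ and $\theta\rho_1(A)$. So all the rings $\sigma(A)$, for $\sigma\in O$, have the same integral closure in $L$. Comparing transcendence degrees shows that each $\ker\sigma$ is a minimal prime. Thus each $\sigma(A)$ is normal.

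Let $L_0\subset L$ be the common algebraic closure of their fraction fields. All vertices and edges of $O$ take values in $L_0$. Therefore a $\mathbb C$-automorphism of $L_0$ that carries one vertex of $O$ into $O$ permutes $O$.

Fix $a\in A$, and let $e$ be a coefficient of $\prod_{\sigma\in O}(t-\sigma(a))$. For each $\sigma\in O$, the element $e$ is fixed by $\operatorname{Gal}(L_0/\operatorname{Frac}\sigma(A))$ and is integral over $\sigma(A)$. Hence $e\in\sigma(A)$.

If $\sigma,\sigma'\in O$ have the same kernel, they differ by an automorphism of $L_0$, and that automorphism fixes $e$. So there is a unique $b\in A$ with $\sigma(b)=e$ for all $\sigma\in O$. In particular $\phi\rho_0(b)=\phi\rho_1(b)$, so $b\in E$. Lifting all the coefficients in this way gives a monic equation for $a$ over $E$.

**Step 2: $C$ is a domain of dimension at most $d$.** The ideal $\ker\rho_0\cap\ker\rho_1$ lies in $E$, so we may divide by it. The two primes $\ker\rho_i$ have quotients of equal dimension, so they are now the minimal primes of the reduced ring $A$.

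The normalizations form a formally finite pair $\tilde A\rightrightarrows\tilde C$. By Step 1, $\tilde A$ is finite over its equalizer $\tilde E$. By (†), $P$ maps finitely to the completion of $\tilde E$. Also $E=A\cap\tilde E$.

Let $\mathfrak c\subset A$ be the conductor of $\tilde A$. Then $\dim\tilde A/\mathfrak c<d$. The two projections give a pair

$$A\times\tilde E\rightrightarrows\tilde A/\mathfrak c,$$

which is formally finite via $P$. By induction, $A\times\tilde E$ is integral over $\{(a,b):a-b\in\mathfrak c\}$. Every such $b$ lies in $A\cap\tilde E=E$. So $\tilde E$ is integral over $E$, and therefore so are $\tilde A$ and $A$.

**Step 3: the general case.** Apply Step 2 and (†) successively to the quotients of $C$ by its minimal primes. We may then assume that $\rho_0\equiv\rho_1$ modulo the nilradical $J_0$.

Choose ideals $J_0\supset J_1\supset\dots\supset J_m=0$ with $J_i/J_{i+1}\cong C/\mathfrak q_i$ for primes $\mathfrak q_i$. Suppose that $\rho_0\equiv\rho_1$ modulo $J_i$. Both maps induce the same finite map $A\to C/\mathfrak q_i$; call its kernel $\mathfrak p$. The difference

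$$D=\rho_0-\rho_1:A\to J_i/J_{i+1}$$

is a derivation whose continuous extension to $\widehat A$ kills $P$. By (†) and induction on $i$, it suffices to show that $A$ is integral over $\ker D$.

Let $N$ be the $A$-module generated by $D(A)$. It is a finite $A/\mathfrak p$-module. By the Leibniz rule, $M=D(\mathfrak p)$ is a submodule and $D(\mathfrak p^2)=0$.

We claim that $N/M$ is a torsion $A/\mathfrak p$-module. Otherwise, composing $D$ with a nonzero linear map $N/M\to A/\mathfrak p$ gives a nonzero derivation of $A/\mathfrak p$. Its extension to $\widehat{A/\mathfrak p}$ kills $P$. But $\widehat{A/\mathfrak p}$ is reduced and finite over $P$. Its total ring of fractions is thus a product of fields of characteristic zero, each algebraic over the image of $P$. So the derivation vanishes, a contradiction.

Put $\mathfrak a=\operatorname{Ann}(N/M)$. By the claim, the trivial square-zero extension $C'=A/\mathfrak a\oplus N/M$ has dimension less than $d$. The maps $a\mapsto(a,0)$ and $a\mapsto(a,Da)$ form a formally finite pair $A\rightrightarrows C'$. By induction, $A$ is integral over its equalizer

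$$D^{-1}(M)=\ker D+\mathfrak p.$$

This ring is integral over $\ker D$, because $\mathfrak p^2\subset\ker D$. ∎

**Proposition 9.** Let $A\rightrightarrows C$ be a pair of finitely generated $\mathbb C$-algebras, with maps of spectra $W\rightrightarrows Z$. Let $o\subset Z$ be a finite saturated set of closed points. Suppose that:

1. the pair of germs at $o$ and $r_0^{-1}(o)$ is formally finite;
2. there are finite endomorphisms $\psi_k$ of $Z$ and endomorphisms $\psi_k$ of $W$, with $r_i\psi_k=\psi_kr_i$;
3. for every open $\Omega\supset o$, the sets $\psi_k^{-1}\Omega$ cover $Z$.

Then $A$ is finite over its equalizer $E$.

*Proof.* For a saturated open set $\Omega\subset Z$, let $E(\Omega)$ be the equalizer of $\mathcal O(\Omega)\rightrightarrows\mathcal O(r_0^{-1}\Omega)$. Call $\Omega$ *admissible* if it is affine and $\mathcal O(\Omega)$ is finite over $E(\Omega)$. In that case $E(\Omega)$ is finitely generated, by the Artin–Tate lemma.

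*The set $o$ has an admissible neighbourhood.* By Theorem 8, there are finitely many elements $b_j$ in the equalizer of the germs such that the image of $A$ is integral over $\mathbb C[b_j]$. Adjoin the $b_j$ to the images of $A$ and $C$ in the germs. We obtain a pair $A_1\rightrightarrows C_1$ of finitely generated algebras, with $A_1$ finite over its equalizer $E_1$.

The maps $A\to A_1$ and $C\to C_1$ become isomorphisms after semilocalizing at $o$ and $r_0^{-1}(o)$. So the maps on spectra are isomorphisms over open neighbourhoods $Z'\supset o$ and $W'\supset r_0^{-1}(o)$. Since the $r_i$ are closed, we can shrink $Z'$ so that both $r_i^{-1}Z'$ lie in $W'$. The two pairs are then identified over $Z'$.

By Lemma 6, $o$ is a union of fibres of the finite map $\operatorname{Spec}A_1\to\operatorname{Spec}E_1$. Hence some $f\in E_1$ vanishes on $\operatorname{Spec}A_1\setminus Z'$ and nowhere on $o$. The set $\Omega=\{f\neq0\}\subset Z'$ is admissible.

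*Admissible sets cover $Z$.* Each $\psi_k^{-1}\Omega$ is saturated and affine. Its coordinate ring is finite over $\psi_k^*E(\Omega)\subset E(\psi_k^{-1}\Omega)$. So it is admissible, and these sets cover $Z$ by hypothesis 3.

*Gluing.* Let $Q$ be the topological quotient of $Z$ by the equivalence relation generated by $r_0(w)\sim r_1(w)$. Give it the sheaf of rings $E(-)$. For admissible $\Omega$, Lemma 6 identifies the image of $\Omega$ in $Q$ with $\operatorname{Spec}E(\Omega)$. This identifies them as ringed spaces, since finite surjections are quotient maps and equalizers commute with localization.

Thus $Q$ is a Noetherian scheme, and $Z\to Q$ is finite and surjective. By Chevalley's theorem, a Noetherian scheme that is the image of an affine scheme under a finite morphism is affine [St]. So $Q=\operatorname{Spec}E$, and $A$ is finite over $E$. ∎

## 5. Finiteness implies completion

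**Proposition 10.** Suppose that $X$ has finite type and satisfies (c). Let $Y\to X$ be faithful, with $Y$ of finite type. Then:

1. $K^0(X)$ is a finitely generated ring, and $K^*(Y)$ is finite over it;
2. $I_XK^0(Y)$ and $I_Y$ have the same radical;
3. the map (1) is an isomorphism, and the twisted assertions of Theorem 1 hold.

*Proof.* **Part 1.** By Lemma 3 and (K3), all the $R(G_x)$ are finite over a single finitely generated subring $P\subset K^0(X)$. Apply Lemma 4 to $X$ and to $Y$.

**Part 2.** Consider the assertion

$$\sqrt{I_XR(G_x)}=I(G_x)\quad\text{for all }x. \tag{2}$$

It implies Part 2. Indeed, $Y$ satisfies (c), so by Lemma 3 and lying over, every prime of $K^0(Y)$ lifts to some $R(G_y)$. If the prime contains $I_X$, its lift contains $I(G_y)$ by (2) and (K3). So the prime contains $I_Y$.

We prove (2) by induction on $X$. Cases (F1) and (F2) follow from (K3). In case (F3), consider the pair

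$$A=K^0(U\sqcup V)\rightrightarrows C=K^0(U\cap V).$$

Both maps are finite by Part 1. By Mayer–Vietoris, the equalizer $E$ is the image of $K^0(X)$, and $A$ is finite over it.

Put $J=I_{U\sqcup V}$. By the inductive hypothesis, Part 2 applies to $U\cap V\to U$ and to $U\cap V\to V$. So both inverse images of $V(J)$ equal $V(I_{U\cap V})$. Lemma 6 now gives

$$V(J)=V((J\cap E)A)=V(I_XA).$$

Thus (2) for $U$ and $V$ implies (2) for $X$.

**Part 3.** This is the Mayer–Vietoris argument of [AHJM, LO]. We induct on $Y$.

In case (F1), apply Part 2 to $Y\to X$ and to $Y\to G\ltimes *$. Since $K^0(Y)$ is Noetherian, the $I_X$-adic and $I(G)$-adic topologies agree on its modules. So (K4) applies. Case (F2) is homotopy invariance.

In case (F3), the Mayer–Vietoris sequence consists of finite $K^0(X)$-modules. By the Artin–Rees lemma, the functor $M\mapsto\{M/I_X^nM\}$ keeps it exact. The five lemma for pro-groups shows that (1) is an isomorphism.

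In particular $K^0(BX)$ is the completion of $K^0(X)$, and is flat over it. The same induction, starting from the twisted part of (K4), shows that $K^{\tau+*}(Y)$ is finite over $K^0(X)$ and that

$$K^{\tau+*}(Y)\otimes_{K^0(X)}K^0(BX)\longrightarrow K^{\tau+*}(BY)$$

is an isomorphism. The left side is the $I_X$-adic completion. ∎

## 6. Proof of Theorem 1

Proposition 5 and (K2) give **(d)⇒(c)**. Proposition 10 gives **(c)⇒(a)** and the final assertions of the theorem. Taking $Y=G_x\ltimes *$ gives **(a)⇒(a′)**.

**(a′)⇒(d).** Suppose that all classes are constant on a circle $T\subset G_x$. Let $R'$ be the image of $R(G_x)$ in $R(T)=\mathbb Z[t^{\pm1}]$. Then $I_XR'=0$.

By (a′) and (K4), the $I_X$-adic and $I(G_x)$-adic completions of $R(G_x)$ agree. Tensoring with $R'$ shows that $R'$ is $I(G_x)$-adically complete. Choose a non-constant $f$ in the image of $I(G_x)$, using a faithful representation. Then $1+2f$ is a unit, so it equals $\pm t^k$. Reducing modulo 2 gives $k=0$. So $f$ is constant, a contradiction.

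**(c)⇒(b).** Let $\mathbb T\subset G_x$ be a maximal torus, with Lie algebra $\mathfrak t$. If (b) fails at $x$, then $H^*(B\mathbb T;\mathbb Q)$ is not finite over $H^*(BX;\mathbb Q)$. The Nullstellensatz and the graded Nakayama lemma then give:

$$\text{some }0\neq\xi\in\mathfrak t_{\mathbb C}\text{ is a zero of every class in }H^{>0}(BX;\mathbb Q). \tag{3}$$

For $s\in K^0(X)$, the Chern character of its image in $K^0(BX)$ restricts to the Taylor series of $s\circ\exp$ on $\mathfrak t_{\mathbb C}$. So $s$ is constant on the infinite set $\exp(\mathbb C\xi)$. The map $\mathbb T_{\mathbb C}\to\operatorname{Spec}(K^0(X)\otimes\mathbb C)$ therefore has an infinite fibre, contradicting (c).

**(b)⇒(c).** We induct on $X$. Cases (F1) and (F2) follow from (K3). In case (F3), put $X'=U\sqcup V$ and $X''=U\cap V$. The groupoids $U$, $V$ and $U\cap V$ inherit (b), so by induction $X'$ and $X''$ satisfy (c).

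By Proposition 10,

$$A=K^0(X')\otimes\mathbb C\ \rightrightarrows\ C=K^0(X'')\otimes\mathbb C$$

is a pair of finitely generated algebras, and the finite set $o=V(I_{X'}A)$ is saturated. We verify the hypotheses of Proposition 9.

*Hypothesis 1.* Tensor the pro-isomorphisms (1) for $X'$ and $X''$ with $\mathbb C$, apply the Chern character, and take limits. This gives natural ring isomorphisms

$$\widehat A\cong\prod_iH^{2i}(BX';\mathbb C),\qquad \widehat C\cong\prod_iH^{2i}(BX'';\mathbb C).$$

By (b) and Lemma 3, there are homogeneous classes $y_1,\dots,y_r\in H^*(BX;\mathbb Q)$ of positive even degree such that every $H^*(BG_x;\mathbb Q)$ is finite over $\mathbb Q[y_1,\dots,y_r]$. By Lemma 4, so is $H^*(BX';\mathbb Q)$.

Hence $\widehat A$ is finite over $P=\mathbb C[[y_1,\dots,y_r]]$. The two maps $P\to\widehat C$ agree, because the $y_j$ come from $BX$.

*Hypotheses 2 and 3.* Let $\psi_k$ be induced by the Adams operation $\psi^k$, for $k\ge1$. These maps commute with the $r_i$ by naturality. By Lemma 3, (K3) and (c) for $X'$, there is a finite surjection

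$$p:\coprod_j\operatorname{Spec}(R(H_j)\otimes\mathbb C)\longrightarrow Z=\operatorname{Spec}A,$$

where the $H_j$ are finitely many compact abelian groups. The source is a disjoint union of diagonalizable algebraic groups. Their identity elements map into $o$, and $\psi_k(p(g))=p(g^k)$.

The $k$-th power map of a diagonalizable group is finite. So $\psi_kp$ is finite, and hence so is $\psi_k$.

For any closed point $g$, the Zariski closure of $\{g^k:k\ge1\}$ is a closed subsemigroup of an algebraic group. It is therefore a subgroup, and contains the identity. So every open neighbourhood of $o$ contains some $\psi_k(p(g))$. This proves hypothesis 3.

*Conclusion.* By Proposition 9, $A$ is finite over its equalizer, which is the image of $K^0(X)\otimes\mathbb C$ by Mayer–Vietoris. Hence $R(T)\otimes\mathbb C$ is finite over $K^0(X)\otimes\mathbb C$ for every circle $T$ in an isotropy group. This gives (d), and therefore (c). ∎

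## 7. Applications and examples

### Proof of Corollary 2

For part 2, the complexified adjoint representation of $S$ defines a class in $K^0(X)$. Its character is constant on a circle only if that circle is central in $S^0$. So (d) holds.

For part 1 we verify (b), starting with a dimension count.

*Claim.* Let $N$ be a real representation of a compact Lie group $G$ in which the points with finite stabilizer are dense. Then for every circle $T\subset G$,

$$\dim N-\dim N^T>\dim\mathfrak g-\dim\mathfrak g^T. \tag{4}$$

Choose $v\in N^T$ whose stabilizer $H$ is minimal among the stabilizers of points of $N^T$. Write $N\cong\mathfrak g/\mathfrak h\oplus N_v$, where $N_v$ is the slice. For small $w\in N_v$, the stabilizer of $v+w$ is $H_w$. Minimality therefore gives $N_v^T=N_v^H$.

Some $H_w$ is finite, so $N_v/N_v^H$ contains an orbit of dimension $\dim H$. The left side of (4) minus the right side is thus

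$$\dim(N_v/N_v^H)-(\dim\mathfrak h-\dim\mathfrak h^T)\ \ge\ \dim\mathfrak h^T>0.$$

This proves the claim.

Now consider the tangent complex of $X$, given by the VB-groupoid $TX$. The derived category of VB-groupoids is a Morita invariant [dHO]. So the pullback of $TX$ along any principal $X$-bundle on a manifold is a two-term complex of vector bundles on that manifold, natural up to quasi-isomorphism. The Chern character of its complexification defines characteristic classes $\kappa_k\in H^{2k}(BX;\mathbb Q)$.

At $x$, the homology of the tangent complex consists of the normal representation $N_x$ and the adjoint representation $\mathfrak g_x$. On a maximal torus of $G_x$ we therefore have

$$k!\,\kappa_k=\sum\mu^k-\sum\alpha^k,$$

where $\mu$ and $\alpha$ run over the weights of $N_x\otimes\mathbb C$ and $\mathfrak g_x\otimes\mathbb C$, with multiplicity.

Suppose that (b) fails at $x$, and take $\xi$ as in (3). Then $\sum\mu(\xi)^k=\sum\alpha(\xi)^k$ for all $k\ge1$. So the nonzero values $\mu(\xi)$ and the nonzero values $\alpha(\xi)$ agree as multisets.

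The weights $\mu,\alpha$ that vanish at $\xi$ cut out a nonzero rational subspace of $\mathfrak t$. Choose a nonzero rational point of this subspace at which none of the remaining weights vanishes. The circle it generates gives equality in (4) for $N=N_x$. By linearization, $N_x$ satisfies the hypothesis of the claim, so this is a contradiction. ∎

### A groupoid without enough vector bundles

**Example 11.** Let $Sp(1)=SU(2)$ act on $\mathbb H^2$ by scalar multiplication. The action is free away from $0$, with quotient $S^4\times(0,\infty)$. Glue $U=Sp(1)\ltimes\mathbb H^2$ to the manifold $V=\mathbb R^5$ along this quotient, inverting the radial coordinate.

The result is a proper Lie groupoid $X$ with orbit space $S^5$. Its isotropy is trivial except at one point, where it is $SU(2)$. Corollary 2 applies to it.

Explicitly, put $u=2-[\mathbb C^2]$. Then $K^0(U)=\mathbb Z[u]$ and $K^0(U\cap V)=\mathbb Z[u]/(u^2)$. Hence

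$$K^*(X)=\mathbb Z[u^2,u^3],\qquad BX\simeq\mathbb{HP}^\infty/\mathbb{HP}^1,\qquad K^*(BX)=\mathbb Z[[u^2,u^3]].$$

Now take any complex vector bundle on $X$, and let $\rho$ be its isotropy representation at $0$. The bundle is trivial on $V$, and $H^4(BSU(2);\mathbb Q)\to H^4(S^4;\mathbb Q)$ is an isomorphism. So $\mathrm{ch}_2(\rho)=0$. On the maximal torus, $\mathrm{ch}_2(\rho)$ is half the sum of the squares of the weights. Therefore $\rho$ is trivial.

Thus $X$ is not a global quotient by a compact Lie group, and it is not Bredon-compatible. Rank-zero differences of vector bundles act as zero on $R(SU(2))$, so completing at the ideal they generate gives the wrong answer. The use of Fredholm classes is essential.

This groupoid also refutes statements (S1) and (S2) posed in [Tr], which assert that proper Lie groupoids have effective finite-dimensional representations.

### The condition can fail

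**Example 12.** Let $X$ be a circle gerbe over $S^3$ with nonzero Dixmier–Douady class. Consider the rational Serre spectral sequence of $BS^1\to BX\to S^3$. The generator $c\in H^2(BS^1)$ satisfies $d_3(c^k)=kc^{k-1}d_3c\neq0$ for $k\ge1$. So (b) fails, and the completion theorem fails already for an orbit.

### Recovering Cantarero's theorem

Let $\mathcal G$ be a finite Bredon-compatible Lie groupoid in the sense of [C1]. It is proper, and $\mathcal G_0$ is compact. Its orbits are cells, so a faithful representation of $G_x$ is contained in the fibre of a global vector bundle. Hence (d) holds.

His K-theory agrees with ours on cells, and therefore on finite $\mathcal G$-CW complexes. His ideal $\ker(K^*(\mathcal G)\to K^*(\mathcal G_0))$ defines the same topology as ours, because rank-zero classes on $\mathcal G_0$ are nilpotent and products of two odd classes have rank zero. Finally, the compact stages of his Milnor construction exhaust the Borel construction, and define the same pro-group as in (1). So the completion theorem of [C1] follows from (d)⇒(a).

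## References

- [AHJM] J. F. Adams, J.-P. Haeberly, S. Jackowski, J. P. May, *A generalization of the Atiyah–Segal completion theorem*, Topology 27 (1988).
- [AK] Y. Arano, Y. Kubota, *A categorical perspective on the Atiyah–Segal completion theorem in KK-theory*, arXiv:1508.06815.
- [At] M. F. Atiyah, *Power operations in K-theory*, Quart. J. Math. 17 (1966).
- [AS] M. F. Atiyah, G. Segal, *Equivariant K-theory and completion*, J. Differential Geom. 3 (1969).
- [BV] N. Bárcenas, M. Velásquez, *The completion theorem in twisted equivariant K-theory for proper and discrete actions*, arXiv:1408.2404.
- [C1] J. Cantarero, *Equivariant K-theory, groupoids and proper actions*, J. K-Theory 9 (2012); arXiv:0803.3244.
- [C2] J. Cantarero, *Twisted equivariant K-theory, groupoids and proper actions*, arXiv:0902.0659.
- [CS] M. Crainic, I. Struchiner, *On the linearization theorem for proper Lie groupoids*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
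- [dHO] M. del Hoyo, C. Ortiz, *Morita equivalences of vector bundles*, arXiv:1612.09289.
- [FHT] D. Freed, M. Hopkins, C. Teleman, *Loop groups and twisted K-theory I*, J. Topol. 4 (2011).
- [Il] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).
- [Ko] J. Kollár, *Quotients by finite equivalence relations*, with an appendix by C. Raicu, arXiv:0812.3608.
- [KP] N. Konovalov, A. Prikhodko, *Local coefficients for genuine equivariant cohomology I*, arXiv:2609.23749.
- [La] A. Lahtinen, *The Atiyah–Segal completion theorem in twisted K-theory*, arXiv:0809.1273.
- [LO] W. Lück, B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001).
- [Pa] J. Pardon, *Enough vector bundles on orbispaces*, arXiv:1906.05816.
- [Se] G. Segal, *The representation ring of a compact Lie group*, Publ. Math. IHÉS 34 (1968).
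- [St] *The Stacks Project*, Tag 01YQ.
- [To] L. Tokic, *A family completion theorem for tempered cohomology*, arXiv:2608.02390.
- [Tr] G. Trentinaglia, *A note on the global structure of proper Lie groupoids in low codimensions*, arXiv:0907.2856.
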